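\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact thresholds and least number of mixed-sign equilibria for collective decision-making networked systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study cooperative networks with sigmoidal interactions, in which an equilibrium of mixed sign represents a divided group. Fontan and Altafini related such equilibria to the second eigenvalue of the normalized adjacency matrix, for symmetrizable networks in which this eigenvalue is simple. We treat all strongly connected directed networks. Mixed-sign equilibria occur for some sigmoidal nonlinearity if and only if the social effort $\pi$ exceeds a threshold determined by the second positive eigenvalues of all principal submatrices. For symmetrizable networks they occur for every such nonlinearity and every $\pi$ above the threshold, with no simplicity assumption. Moreover, if such a network has $k\ge1$ eigenvalues larger than $1/\pi$, the least possible number of its equilibria is exactly $2k+1$. Without symmetrizability, comparing $\pi$ with the threshold is NP-complete, and the mixed-sign equilibria can disappear again as $\pi$ grows.
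\end{abstract}

\section{Introduction}

A group that has to choose between two options is often modeled as a network of first order agents exchanging saturated versions of their opinions \cite{Gray}. The equations are those of a Hopfield network \cite{Hopfield} with nonnegative weights, and a gain $\pi$, the social effort, multiplies all interactions. For $\pi>1$ there are two agreement equilibria, one positive and one negative \cite{Abara}. Every other nonzero equilibrium has components of both signs. We ask for which $\pi$ these mixed-sign equilibria exist, and how many of them there must be.

The reference result is due to Fontan and Altafini \cite[Theorem 6]{FA}. Suppose that the network is symmetrizable and that the second largest eigenvalue $1/\pi_2$ of its normalized adjacency matrix is positive and simple. Their theorem states that mixed-sign equilibria exist if and only if $\pi>\pi_2$. The proof of necessity is global. The proof of sufficiency is a Lyapunov--Schmidt reduction, which uses the third derivatives of the nonlinearities and yields equilibria for $\pi$ close to $\pi_2$. The later extension to signed networks \cite{FA2} also assumes symmetry and a simple eigenvalue at the second bifurcation. Couthures et al.\ \cite{Couthures} consider undirected graphs with a common nondecreasing Lipschitz nonlinearity. They prove that the corresponding spectral inequality excludes disagreement, and that its violation allows disagreement for a suitably chosen nonlinearity.

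Our first result concerns arbitrary strongly connected networks, for which the threshold splits into two numbers $\pi_*\le\pi_2$. The number $\pi_*$ is obtained by maximizing the second positive eigenvalue over all principal submatrices. For $\pi\le\pi_*$ no sigmoidal nonlinearity gives a mixed-sign equilibrium, while for every $\pi>\pi_*$ some sigmoidal nonlinearity gives a stable one. If the eigenvalue $1/\pi_2$ has odd multiplicity, then $\pi_2$ is the exact point at which mixed-sign equilibria first become unavoidable. The gap can be as large as possible: $\pi_*$ may be arbitrarily close to $1$ while $\pi_2=\infty$.

Our second result concerns symmetrizable networks, for which $\pi_*=\pi_2$. We prove the equivalence of \cite{FA} on the whole half-line $\pi>\pi_2$, without simplicity, oddness, concavity or higher derivatives. For odd nonlinearities, $k$ eigenvalues above $1/\pi$ force $2(k-1)$ mixed-sign equilibria, and this bound is attained on every symmetrizable network at every $\pi>1$. The half-line property does not extend to directed networks. We give five agents for which, whatever the sigmoids, mixed-sign equilibria exist at $\pi=3$ but not for large $\pi$.

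Several of the tools come from earlier work. Writing an equilibrium as an eigenvector of a diagonally scaled matrix is the starting point of \cite{FA}. The passage from diagonal scalings to principal submatrices is classical for $P$-matrices \cite{FP} and for the sign-real spectral radius \cite{Rump}; here the Perron root has to be controlled at the same time. Our lower bound applies Clark's theorem to the energy of \cite{Hopfield}. That theorem has been used for symmetric algebraic systems before, for instance in \cite{WC}, and what we add is the sign information and the exactness on every network. The extremal nonlinearities use a power close to one, a limit studied for elliptic equations by Grossi \cite{Grossi}, among others.

Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:directed} treats arbitrary networks and Section~\ref{sec:sym} symmetrizable ones. The examples of Section~\ref{sec:examples} show what fails without symmetrizability.

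\section{Preliminaries}
\label{sec:prelim}

Inequalities between vectors, strict or not, are componentwise. A real vector is \emph{mixed-sign} if it has a positive and a negative component. For $S\subseteq\{1,\dots,n\}$, $\1_S$ is the indicator vector of $S$, and $B[S]$ is the principal submatrix of $B$ indexed by $S$. The vector of all ones is $\1$. We write $\mu_j(B)$ for the $j$-th largest positive real eigenvalue of $B$, counted with algebraic multiplicity, and set $\mu_j(B)=0$ if there are fewer than $j$.

\subsection{Nonnegative matrices}

We use the following facts of Perron--Frobenius theory \cite{BP,HJ}. Let $B$ be nonnegative. Its spectral radius $\rho(B)$ is an eigenvalue, and is a continuous nondecreasing function of the entries. One has $\rho(B)<1$ if and only if $I-B$ has a nonnegative inverse, and this holds if $Bv<v$ for some $v>0$. If $B$ is irreducible, its proper principal submatrices have strictly smaller spectral radius.

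If $B$ is irreducible with nonnegative off-diagonal entries, its largest real eigenvalue is algebraically simple and has positive left and right eigenvectors. The real eigenvectors of all other eigenvalues are mixed-sign.

If $B$ is real and $\det(I-B)\ne0$, then $\det(I-B)>0$ exactly when $B$ has an even number of real eigenvalues larger than $1$. We also use the cycle expansion
\begin{equation}
\det(I-B)=\sum(-1)^l\,w(\gamma_1)\cdots w(\gamma_l).
\label{eq:cycles}
\end{equation}
The sum is over all families of $l\ge0$ vertex-disjoint directed cycles, and $w(\gamma)$ is the product of the entries of $B$ along $\gamma$.

\subsection{Symmetrizable matrices}

A matrix $B$ is \emph{symmetrizable} if $DB$ is symmetric for a positive diagonal $D$. Then $D^{1/2}BD^{-1/2}$ is symmetric. This conjugation fixes diagonal matrices and preserves the spectra of principal submatrices. Through it we apply Cauchy's interlacing theorem, Weyl's inequalities and Sylvester's law of inertia \cite{HJ}.

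\subsection{Critical points}

Let $V\in C^1(\R^n)$ be coercive, i.e., $V(y)\to\infty$ as $\|y\|\to\infty$. Then $V$ is bounded below and satisfies the Palais--Smale condition.

\begin{theorem}[Mountain pass, \cite{Rab}]
\label{thm:mp}
Let $a\neq b$ be strict local minimizers of $V$. Then $\inf_\gamma\max_\gamma V$, taken over the paths $\gamma$ from $a$ to $b$, is a critical value larger than both $V(a)$ and $V(b)$.
\end{theorem}

\begin{theorem}[Clark \cite{Clark}; Theorem 9.1 in \cite{Rab}]
\label{thm:clark}
Suppose that $V$ is even, that $V(0)=0$, and that $V<0$ on a sphere centered at the origin of a $k$-dimensional subspace. Then $V$ has at least $k$ pairs $\pm y$ of nonzero critical points.
\end{theorem}

\subsection{Cooperative systems}

\begin{theorem}[Hirsch \cite{Hirsch}]
\label{thm:hirsch}
Consider a $C^1$ vector field on $\R^n$ with bounded forward trajectories, whose Jacobian is everywhere irreducible with nonnegative off-diagonal entries. Its forward flow preserves the order $\le$, and the trajectory of Lebesgue almost every point approaches the set of equilibria.
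\end{theorem}

\section{Multiple equilibria on arbitrary networks}
\label{sec:directed}

Let $A=[a_{ij}]\in\R^{n\times n}$, $n\ge2$, be nonnegative and irreducible with null diagonal. Put $\Delta=\diag(A\1)$, $H_1=\Delta^{-1}A$ and $H=\pi H_1$, where $\pi>0$. The model of \cite{FA} is
\begin{equation}
\dot x=-\Delta x+\pi A\psi(x)=\Delta[-x+H\psi(x)],
\label{eq:sys}
\end{equation}
with $\psi(x)=[\psi_1(x_1)\,\dots\,\psi_n(x_n)]^T$ and $\psi_i\in C^1(\R)$. In this section $A$ need not be symmetrizable. We consider the following conditions, each required for all $i$:
\begin{gather}
\psi_i(-s)=-\psi_i(s), \tag{A.1}\\
\psi_i(0)=0,\qquad \psi_i'(0)=1,\qquad \psi_i'>0, \tag{A.2}\\
\lim_{s\to\pm\infty}\psi_i(s)=\pm1, \tag{A.3}\\
\psi_i\text{ is strictly convex for }s<0\text{ and strictly concave for }s>0. \tag{A.4}
\end{gather}
We call $\psi$ \emph{admissible} if it satisfies (A.1)--(A.4), which are the assumptions of \cite{FA}. Conditions (A.2) and (A.4) imply
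\begin{equation}
|\psi_i(s)|<|s|\quad\text{for }s\ne0. \tag{A.4$'$}
\end{equation}

Under (A.2) and (A.3), let $\phi_i=\psi_i^{-1}:(-1,1)\to\R$. The substitution $y=\psi(x)$ preserves signs and turns the equilibrium equation $x=H\psi(x)$ into
\begin{equation}
\phi(y)=Hy,\qquad y\in(-1,1)^n.
\label{eq:y}
\end{equation}
We often define $\psi$ through $\phi$. It is admissible if each $\phi_i$ is odd, $C^1$, strictly convex and unbounded on $[0,1)$, with $\phi_i'(0)=1$.

With the convention $1/0=\infty$, define
\begin{equation}
\pi_j=\frac1{\mu_j(H_1)},\qquad
\pi_*=\frac1{\max_{S\neq\emptyset}\,\mu_2(H_1[S])}.
\label{eq:thresholds}
\end{equation}
Since $H_1$ is irreducible and $H_1\1=\1$, we have $1=\pi_1<\pi_*\le\pi_2\le\pi_3\le\cdots$.

The next lemma is essentially known \cite{Abara}. We prove it because its first part is needed without concavity.

\begin{lemma}
\label{lem:pos}
Let $\pi>1$ and assume (A.2), (A.3). Among the nonzero nonnegative equilibria there is a least one, $x^+>0$. Among the nonzero nonpositive equilibria there is a greatest one, $x^-<0$. If (A.4) also holds, then every equilibrium other than $0,x^\pm$ is mixed-sign, and $\rho(H\psi'(x^\pm))<1$, where $\psi'$ is the Jacobian of $\psi$.
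\end{lemma}
\begin{IEEEproof}
The map $T(x)=H\psi(x)$ is bounded and order preserving. By (A.2) there is $\eta_0>0$ such that $T(\eta\1)>\eta\1$ for $0<\eta\le\eta_0$. A nonzero fixed point $x\ge0$ is positive by irreducibility. Its least component $\eta$ exceeds $\eta_0$, since otherwise $x\ge T(\eta\1)>\eta\1$. Hence the increasing sequence $T^j(\eta_0\1)$ converges to the least such fixed point $x^+$.

Assume (A.4). If $x\ge x^+$ is a different fixed point, then $\tau=\max_i x_i/x_i^+>1$. Strict concavity gives $x\le T(\tau x^+)<\tau x^+$, a contradiction. It also gives $H\psi'(x^+)x^+<H\psi(x^+)=x^+$, so $\rho(H\psi'(x^+))<1$. For the negative orthant, apply the same argument to $-\psi(-x)$.
\end{IEEEproof}

\subsection{A necessary condition}

For $m\in[0,1]^n$ write $M=\diag(m)$ and
\[
p(m)=\det(I-HM),\qquad r(m)=\rho(HM).
\]
The polynomial $p$ is affine in each variable, and $r(m)=1$ implies $p(m)=0$.

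\begin{lemma}
\label{lem:matrix}
The following are equivalent.
\begin{itemize}
\item[(a)] $\pi>\pi_*$.
\item[(b)] There is $m\in(0,1)^n$ with $p(m)>0$ and $r(m)>1$.
\item[(c)] There is $S$ with $\det(I-H[S])>0$ and $\rho(H[S])>1$.
\end{itemize}
They hold whenever some $m\in[0,1)^n$ has $p(m)=0$ and $r(m)>1$.
\end{lemma}
\begin{IEEEproof}
By continuity, to prove (b) it is enough to find a suitable point in the closed cube.

We first show that a point $m\in[0,1)^n$ with $p(m)=0$ and $r(m)>1$ yields (b). Let $S$ be the support of $m$, and restrict $p$ to the coordinate subspace $\R^S$. The restriction is affine in each variable, hence harmonic. It is not constant, because $p(0)=1$. By the maximum principle it is positive at points of $(0,1)^S$ arbitrarily close to $m$. At such points $r>1$ still holds.

(a)$\Rightarrow$(b). Choose $S$ with $\mu=\mu_2(H[S])>1$. If $\rho(H[S])>\mu$, the previous paragraph applies to $m=\mu^{-1}\1_S$. Otherwise $\mu=\rho(H[S])$ is a multiple eigenvalue. Then two different irreducible diagonal blocks $H[S_1]$, $H[S_2]$ of the Frobenius normal form of $H[S]$ have spectral radius $\mu$. Take $m=t\1_{S_1\cup S_2}$ with $t<1$ slightly larger than $1/\mu$. Since $H[S_1\cup S_2]$ is block triangular, $r(m)=t\mu>1$ and
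\[
p(m)=\det(I-tH[S_1])\det(I-tH[S_2]).
\]
Both factors are negative, since $\mu$ is simple in each block.

(b)$\Rightarrow$(c). We move the coordinates of $m$ to $\{0,1\}$ one at a time, keeping $p>0$ and $r>1$. Fix $i$, and let $f(s)$ and $g(s)$ be the values of $p$ and $r$ when $m_i$ is replaced by $s$. If $f(1)>0$, replace $m_i$ by $1$, which does not decrease $r$. Otherwise $f(1)\le0<f(m_i)$, so the affine function $f$ is decreasing and is positive on $[0,m_i]$. Thus $g\ne1$ on this interval. As $g(m_i)>1$, continuity gives $g(0)>1$, and we replace $m_i$ by $0$. After $n$ steps $m=\1_S$, and $S$ satisfies (c).

(c)$\Rightarrow$(a). The number of real eigenvalues of $H[S]$ larger than $1$ is even and nonzero. Hence $\pi\mu_2(H_1[S])>1$.
\end{IEEEproof}

\begin{theorem}
\label{thm:nec}
Consider the system \eqref{eq:sys} under (A.2) and (A.4$'$). If it has a mixed-sign equilibrium, then $\pi>\pi_*$.
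\end{theorem}
\begin{IEEEproof}
Let $x$ be such an equilibrium. Put $m_i=\psi_i(x_i)/x_i$ if $x_i\ne0$, and $m_i=1/2$ otherwise. Then $m\in(0,1)^n$ and $x=HMx$, so $p(m)=0$. The matrix $HM$ is nonnegative and irreducible and $x$ is mixed-sign, so $r(m)>1$. Apply Lemma~\ref{lem:matrix}.
\end{IEEEproof}

\subsection{A necessary and sufficient condition}

For $c\in(0,\infty)^n$ let $C=\diag(c)$ and $N_c=C^{-1}(H-I)$. The following lemma is in the spirit of the genericity results for Laplacians in \cite{PPP}.

\begin{lemma}
\label{lem:generic}
Fix $\pi$. For almost every $c$, no real eigenvector of $N_c$ with a positive eigenvalue has a zero component. For such $c$, the eigenspaces of the positive eigenvalues are one-dimensional.
\end{lemma}
\begin{IEEEproof}
Let $(H-I)v=tCv$ with $t>0$, where $v\ne0$ has support $S\neq\{1,\dots,n\}$. By irreducibility there are $i\notin S$ and $j\in S$ with $a_{ij}>0$. The $i$-th equation is $(Hv)_i=0$, and it confines $v$ to a hyperplane $\mathcal P$ of $\R^S$ that does not depend on $c$. Scale $v$ so that $\|v\|_2=1/t$. Then
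\[
c_l=\|v\|_2\,\frac{((H-I)v)_l}{v_l},\qquad l\in S.
\]
So $(c_l)_{l\in S}$ lies in the image of a smooth map from an open subset of $\mathcal P$ into $\R^S$. This image is a null set, and there are finitely many pairs $(S,i)$. Finally, an eigenspace of dimension at least two contains a nonzero vector with a zero component.
\end{IEEEproof}

\begin{theorem}
\label{thm:main}
The system \eqref{eq:sys} has a mixed-sign equilibrium for some admissible $\psi$ if and only if $\pi>\pi_*$. In that case $\psi$ can be chosen real analytic, and such that the equilibrium is locally exponentially stable and has no zero component.
\end{theorem}
\begin{IEEEproof}
Necessity is Theorem~\ref{thm:nec}. Let $\pi>\pi_*$. The points $m$ in Lemma~\ref{lem:matrix}(b) form a nonempty open set. We can therefore choose one for which $c_i=1/m_i-1$ has the property in Lemma~\ref{lem:generic}. Then
\[
\det(I-N_c)=\frac{\det(M^{-1}-H)}{\det C}=\frac{p(m)}{\det(CM)}>0 .
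\]
The function $t\mapsto\rho(H(I+tC)^{-1})$ equals $r(m)>1$ at $t=1$ and tends to $0$ as $t\to\infty$. It equals $1$ at some $t>1$, and that $t$ is an eigenvalue of $N_c$. By parity, $N_c$ has at least two real eigenvalues larger than $1$, counted with multiplicity. The largest is simple, so a smaller eigenvalue $t>1$ exists. Its eigenvector $v$ is mixed-sign and has no zero component.

Scale $v$ so that $\|v\|_\infty<1$. For an integer $\ell\ge1$ set
\[
\phi_i(s)=s+b_i\,\frac{s^{2\ell+1}}{1-s^2},\qquad b_i=tc_i\,\frac{1-v_i^2}{v_i^{2\ell}}>0.
\]
The corresponding $\psi$ is admissible and real analytic. Since $\phi(v)=(I+tC)v=Hv$, the point $x=\phi(v)$ is an equilibrium with the signs of $v$. For large $\ell$ we have $\phi_i'(v_i)\ge1+(2\ell+1)tc_i>\pi$, that is, $\pi\psi_i'(x_i)<1$ for all $i$. All Ger\v{s}gorin disks of the Jacobian $\Delta[-I+H\psi'(x)]$ then lie in the open left half plane.
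\end{IEEEproof}

\subsection{When mixed-sign equilibria are unavoidable}

To avoid equilibria we use a second family of nonlinearities. Let $\chi$ be the odd function on $(-1,1)$ equal to $\max\{s-\frac12,0\}^2/(1-s)$ for $s\ge0$. For $0<\eps\le1$ and $c_i\ge2\pi$, the functions
\begin{equation}
\phi_i(s)=s+c_i|s|^\eps s+\chi(s)
\label{eq:power}
\end{equation}
define an admissible $\psi$. Let $y\ne0$ solve \eqref{eq:y}, and put $t=\|y\|_\infty^\eps$ and $u=y/\|y\|_\infty$. At an index where $|y_i|$ is largest, \eqref{eq:y} gives $1+c_it\le\pi$. Hence $\pi>1$ and $\|y\|_\infty\le t<1/2$. The term $\chi$ therefore vanishes at all components of $y$, and
\begin{equation}
(H-I)u=t\,C f_\eps(u),\qquad f_\eps(u)_i=|u_i|^\eps u_i .
\label{eq:scaled}
\end{equation}
As $\eps\to0$, $f_\eps$ tends to the identity uniformly on $[-1,1]^n$.

\begin{theorem}
\label{thm:forced}
Consider the system \eqref{eq:sys}.
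\begin{itemize}
\item[(i)] For every $\Pi\in(1,\pi_2)$ there is an admissible $\psi$, with all $\psi_i$ equal, that has no mixed-sign equilibrium for any $\pi\le\Pi$.
\item[(ii)] If $\pi>1$ and $\det(I-H)>0$, that is, if $\pi_{2j}<\pi<\pi_{2j+1}$ for some $j\ge1$, then every admissible $\psi$ has a mixed-sign equilibrium.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
(i) Use \eqref{eq:power} with all $c_i=2\Pi$. Suppose that along a sequence $\eps\to0$ there are mixed-sign equilibria with $\pi\in(1,\Pi]$. On a subsequence $(\pi,t,u)\to(\bar\pi,\bar t,\bar u)$, and \eqref{eq:scaled} gives $\bar\pi H_1\bar u=(1+2\Pi\bar t)\bar u$. So $\bar u$ is an eigenvector of $H_1$ with eigenvalue at least $1/\Pi>\mu_2(H_1)$. This forces $\bar u=\pm\1$, which is not a limit of mixed-sign vectors.

(ii) Since $\psi$ is bounded, $x-H\psi(x)$ has Brouwer degree $1$ on large balls. Its Jacobian determinant is positive at $0$ by assumption, and at $x^\pm$ by Lemma~\ref{lem:pos}. If these were the only zeros, the degree would be $3$. So there is another zero, and it is mixed-sign by Lemma~\ref{lem:pos}.
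\end{IEEEproof}

\begin{corollary}
\label{cor:onset}
For admissible $\psi$, let $\pi_\psi\in[1,\infty]$ be the infimum of the values of $\pi$ at which \eqref{eq:sys} has a mixed-sign equilibrium. Then $\inf_\psi\pi_\psi=\pi_*$. If $\pi_2=\infty$, or if the eigenvalue $1/\pi_2$ of $H_1$ has odd algebraic multiplicity, then $\sup_\psi\pi_\psi=\pi_2$.
\end{corollary}
\begin{IEEEproof}
The first identity follows from Theorem~\ref{thm:main}, and Theorem~\ref{thm:forced}(i) gives $\sup_\psi\pi_\psi\ge\pi_2$. If the multiplicity is $2j-1$, then $\pi_2=\pi_{2j}<\pi_{2j+1}$, and Theorem~\ref{thm:forced}(ii) gives $\pi_\psi\le\pi_2$.
\end{IEEEproof}

\subsection{Convergence to agreement and its verification}

\begin{corollary}
\label{cor:conv}
Let $\pi>1$. Almost all trajectories of \eqref{eq:sys} converge to $x^+$ or $x^-$, for every admissible $\psi$, if and only if $\pi\le\pi_*$.
\end{corollary}
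\begin{IEEEproof}
For $\pi>\pi_*$, the equilibrium of Theorem~\ref{thm:main} attracts an open set. For $\pi\le\pi_*$, the only equilibria are $0$ and $x^\pm$. Forward trajectories are bounded, so by Theorem~\ref{thm:hirsch} almost all converge to one of the three.

Let $w>0$ satisfy $w^TH_1=w^T$. Suppose that two different trajectories $x(t)\le\tilde x(t)$ both tend to $0$, and let $z=\tilde x-x$. The function $w^T\Delta^{-1}z$ is positive and tends to $0$. Yet its derivative $w^T[\pi(\psi(\tilde x)-\psi(x))-z]$ is eventually positive, by (A.2) and $\pi>1$. This is impossible. Hence the Borel set of points attracted to $0$ meets each line parallel to $\1$ at most once, and it is null.
\end{IEEEproof}

The maximum in \eqref{eq:thresholds} runs over exponentially many sets. As with the recognition of $P$-matrices \cite{Coxson}, no polynomial time test can replace it unless $\mathrm{P}=\mathrm{NP}$.

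\begin{proposition}
\label{prop:np}
Given rational $A$ and $\pi$, deciding whether $\pi>\pi_*$ is NP-complete.
\end{proposition}
\begin{IEEEproof}
A set $S$ as in Lemma~\ref{lem:matrix}(c) is a certificate: one checks that $I-H[S]$ has positive determinant and that its inverse has a negative entry.

For hardness we reduce from Partition \cite{GJ}. Given positive integers $z_1,\dots,z_q$ with even sum $2L$, this problem asks for a subset with sum $L$. Put
\[
\omega_i=\frac{z_i}{2L},\qquad \theta=\frac1{4L(2L-1)},\qquad \pi=4L .
\]
Take nodes $\alpha$, $\beta$ and $i,i'$ for $i=1,\dots,q$, with nonzero weights
\[
a_{\alpha i}=\omega_i,\quad a_{i\alpha}=\theta,\quad a_{ii'}=1-\theta,\quad
a_{i'\beta}=1,\quad a_{\beta i'}=\theta\omega_i,\quad a_{\beta\alpha}=1-\theta .
\]
Then $A=H_1$ is irreducible, and its cycles are $(\alpha,i)$, $(\beta,i')$ and $(\alpha,i,i',\beta)$. Given $S$, let $P=\{i:\alpha,i\in S\}$ and $Q=\{i:\beta,i'\in S\}$, and write $\omega(P)=\sum_{i\in P}\omega_i$. By \eqref{eq:cycles},
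\[
\det(I-tH_1[S])=\bigl(1-t^2\theta\omega(P)\bigr)\bigl(1-t^2\theta\omega(Q)\bigr)-t^4(1-\theta)^2\omega(P\cap Q).
\]
If $P\cap Q\ne\emptyset$, this quadratic in $t^2$ has leading coefficient at most $\theta^2-(1-\theta)^2/(2L)<0$. It then has exactly one positive root, which is simple, so $\mu_2(H_1[S])=0$. If $P\cap Q=\emptyset$, then $\mu_2(H_1[S])^2=\theta\min\{\omega(P),\omega(Q)\}$. Every disjoint pair $P,Q$ arises from some $S$. Thus $\pi>\pi_*$ exactly when two disjoint subsets of the $z_i$ both have sum larger than $L-\frac12$, that is, when the Partition instance is solvable.
\end{IEEEproof}

\section{Number of mixed-sign equilibria on symmetrizable networks}
\label{sec:sym}

In this section $A$ is symmetrizable, and $D=\diag(d_1,\dots,d_n)$ is a positive diagonal matrix with $DH_1$ symmetric. Interlacing gives $\mu_2(H_1[S])\le\mu_2(H_1)$ for all $S$, so $\pi_*=\pi_2$. For $\pi>1$, let $k\ge1$ be the number of eigenvalues of $H_1$ larger than $1/\pi$, counted with multiplicity. Equivalently, $\pi_k<\pi\le\pi_{k+1}$.

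\begin{theorem}
\label{thm:sym}
Consider the system \eqref{eq:sys} with $A$ symmetrizable, under (A.2) and (A.3).
\begin{itemize}
\item[(i)] There is a mixed-sign equilibrium for every $\pi>\pi_2$. If (A.4$'$) holds, there is one if and only if $\pi>\pi_2$.
\item[(ii)] If (A.1) holds and $\pi>1$, there are at least $2(k-1)$ mixed-sign equilibria.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
The necessity in (i) is Theorem~\ref{thm:nec}. Let $\pi>1$, take $x^\pm$ from Lemma~\ref{lem:pos}, and put $y^\pm=\psi(x^\pm)$. Define
\[
\hat\phi_i(s)=\begin{cases}
x_i^+(s/y_i^+)^2,& s>y_i^+,\\
\phi_i(s),& y_i^-\le s\le y_i^+,\\
x_i^-(s/y_i^-)^2,& s<y_i^-,
\end{cases}
\qquad
V(y)=\sum_{i=1}^n d_i\int_0^{y_i}\hat\phi_i(s)\,ds-\frac12y^TDHy .
\]
The function $V$ is $C^1$, with $\nabla V(y)=D(\hat\phi(y)-Hy)$. It is coercive because the integrals grow cubically.

Let $y$ be a critical point. If $\tau=\max_iy_i/y_i^+>1$, then at a maximizing index
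\[
\tau^2x_i^+=(Hy)_i\le\tau(Hy^+)_i=\tau x_i^+,
\]
which is false. So $y\le y^+$, and likewise $y\ge y^-$. Thus $y$ solves \eqref{eq:y}. By the extremality of $x^\pm$, every critical point other than $0,y^\pm$ gives a mixed-sign equilibrium.

Near the origin, $V(y)=\frac12y^TD(I-H)y+o(\|y\|^2)$. The quadratic form is negative definite on the span of the eigenvectors of $H$ with eigenvalue larger than $1$. This subspace has dimension $k$ and contains $\1$. Hence $V<0$ on a small sphere $\Sigma$ of this subspace, centered at the origin.

Under (A.1) we have $y^-=-y^+$, and $V$ is even. Theorem~\ref{thm:clark} gives $k$ pairs of nonzero critical points, at most one of which is $\pm y^+$. This proves (ii).

For (i), let $z$ be a local minimizer of the restriction of $V$ to $\R^n_+$, with $V(z)<0$. If $z_i>0$, then $\partial_iV(z)=0$. If $z_i=0$, then $0\le\partial_iV(z)=-d_i(Hz)_i\le0$. So $z$ is a nonzero nonnegative critical point, and $z=y^+$.

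The set $\Omega_+=\{y\ge0:V(y)<0\}$ is bounded, relatively open in $\R^n_+$, and meets $\Sigma$. Each of its components contains a local minimizer as above, found by minimizing $V$ over the closure of the component. Therefore $\Omega_+$ is path connected, and $y^+$ is the unique minimizer of $V$ on $\R^n_+$. Since $y^+>0$, it is a strict local minimizer of $V$ on $\R^n$. The same holds for $y^-$ and $\Omega_-=\{y\le0:V(y)<0\}$.

If $\pi>\pi_2$, then $k\ge2$ and $\Sigma$ is path connected. So $\Omega_+\cup\Sigma\cup\Omega_-$ contains a path from $y^+$ to $y^-$, along which $V<0$. Theorem~\ref{thm:mp} gives a critical value that is negative and larger than both $V(y^+)$ and $V(y^-)$. A critical point at this level differs from $0$ and $y^\pm$.
\end{IEEEproof}

The bound in (ii) cannot be improved on any network, whatever its symmetries or eigenvalue multiplicities.

\begin{theorem}
\label{thm:count}
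For every symmetrizable $A$ and every $\pi>1$, the minimum over admissible $\psi$ of the number of equilibria of \eqref{eq:sys} is exactly $2k+1$.
\end{theorem}
\begin{IEEEproof}
Counting $0$ and $x^\pm$, Theorem~\ref{thm:sym}(ii) gives at least $2k+1$ equilibria. For the converse, choose $c$ as in Lemma~\ref{lem:generic} with all $c_i\ge2\pi$. Let $\tilde H=D^{1/2}HD^{-1/2}$. The matrix $N_c$ is similar to the symmetric matrix $C^{-1/2}(\tilde H-I)C^{-1/2}$. By the law of inertia it has exactly $k$ positive eigenvalues, and by Lemma~\ref{lem:generic} they are algebraically simple. We show that for small $\eps$ the nonlinearity \eqref{eq:power} gives at most $k$ pairs $\pm y$ of nonzero solutions of \eqref{eq:y}.

First, $t$ in \eqref{eq:scaled} is bounded away from zero uniformly in $\eps$. Put $e_i=tc_i|u_i|^\eps$ if $u_i\ne0$ and $e_i=tc_i$ otherwise, and let $E=\diag(e)$. Then $0<e_i\le t\|c\|_\infty$ and $(H-I-E)u=0$, so $\tilde H-I-E$ is singular. By Weyl's inequalities its $j$-th largest eigenvalue is negative for $j>k$, and is at least $\pi/\pi_k-1-t\|c\|_\infty$ for $j\le k$. Hence
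\[
0<\frac{\pi/\pi_k-1}{\|c\|_\infty}\le t<\frac12 .
\]

Now suppose that there are $k+1$ different pairs along a sequence $\eps\to0$. On a subsequence, each of the $k+1$ corresponding points $(u,t)$ converges. By \eqref{eq:scaled}, each limit is an eigenpair of $N_c$ with positive eigenvalue. Two of the limits therefore have the same eigenvalue $\bar t$. Its eigenspace is spanned by a vector $v$ with no zero component, which we normalize by $v_1=1$.

Describe these two solutions by the new variables $u=y/y_1$ and $t=|y_1|^\eps$. Equation \eqref{eq:scaled} still holds. The ratio of the new $t$ to the old one is $(|y_1|/\|y\|_\infty)^\eps$, which tends to $1$. So both points $(u,t)$ now converge to $(v,\bar t)$.

Since $v$ has no zero component, the map
\[
(u,t,\eps)\mapsto(H-I)u-tCf_\eps(u),\qquad u_1=1,
\]
is smooth near $(v,\bar t,0)$. Its derivative there with respect to $(u,t)$ is
\[
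(w,\sigma)\mapsto C\bigl[(N_c-\bar tI)w-\sigma v\bigr],\qquad w_1=0 .
\]
If this expression vanishes, algebraic simplicity gives $\sigma=0$ and $w\in\R v$, so $w=0$. The derivative is thus invertible. By uniqueness in the implicit function theorem, the two points $(u,t)$ coincide for small $\eps$. They determine the same pair $y=\pm t^{1/\eps}u$, a contradiction.
\end{IEEEproof}

\begin{remark}
If no eigenvector of $H_1$ with eigenvalue above $1/\pi$ has a zero component, the proof works with $C=2\pi I$. The minimum is then attained with identical agents.
\end{remark}

\section{Examples}
\label{sec:examples}

In the examples $A=H_1$, and only the nonzero weights are listed.

\begin{example}[The spectrum of $H_1$ is not enough]
Let $n=6$ and $0<a<1$. For $j=1,2,3$, with indices modulo $6$, set $a_{2j-1,2j}=1$, $a_{2j,2j-1}=a$ and $a_{2j,2j+1}=1-a$. By \eqref{eq:cycles},
\[
\det(I-tH_1)=(1-at^2)^3-(1-a)^3t^6 .
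\]
The only positive root is $t=1$, so $\pi_2=\infty$. For proper subsets $S$ the determinant is $(1-at^2)^l$ with $l\in\{0,1,2\}$, so $\pi_*=a^{-1/2}$.

No special choice of $\psi$ is needed to see mixed-sign equilibria here. Fix any admissible $\psi$, such as $\tanh$, and any $\pi>1$. At $a=1$ the system splits into three networks of two agents. Take the positive equilibrium in one of them and the negative equilibrium in the others. The result is nondegenerate by Lemma~\ref{lem:pos}, so it persists for $a$ close to $1$. Thus the necessary condition $\pi>\pi_2$ of \cite{FA} fails on directed networks.
\end{example}

The next two examples use $n=5$ and
\[
a_{12}=a_{34}=a_{51}=1,\qquad a_{21}=a,\quad a_{23}=1-a,\qquad a_{43}=b,\quad a_{45}=1-b .
\]
For $G=\diag(g)$, formula \eqref{eq:cycles} gives
\begin{equation}
q(g):=\det(I-GH_1)=(1-ag_1g_2)(1-bg_3g_4)-(1-a)(1-b)g_1g_2g_3g_4g_5 .
\label{eq:ring}
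\end{equation}

\begin{example}[Disagreement can disappear]
\label{ex:vanish}
Let $a=0.9$ and $b=0.4$, and fix any admissible $\psi$. Since $q(3\cdot\1)=18.46-14.58>0$, Theorem~\ref{thm:forced}(ii) gives a mixed-sign equilibrium at $\pi=3$. We claim that there is none for large $\pi$.

Otherwise, take mixed-sign solutions of $y=\psi(\pi H_1y)$ with $\pi\to\infty$ and $y\to\bar y\in[-1,1]^5$. By (A.3), $\bar y_i=\operatorname{sign}(H_1\bar y)_i$ whenever $(H_1\bar y)_i\ne0$. If $\bar y_1>0$, this rule gives in turn $\bar y_5=1$, $\bar y_4=1$ (because $b<\frac12$), $\bar y_3=1$ and $\bar y_2=1$. Then $\bar y>0$, which is impossible for a limit of mixed-sign vectors. The case $\bar y_1<0$ is symmetric.

So $\bar y_1=0$. By the same rule, $\bar y_i=0$ implies $(H_1\bar y)_i=0$, and rows $1$ to $4$ give in turn $\bar y_2=\dots=\bar y_5=0$. Hence $y\to0$, and eventually $\pi\|H_1y\|=\|\phi(y)\|\le2\|y\|$. This contradicts $\pi\to\infty$, since $\det H_1=0.06\ne0$.

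For a fixed $\psi$ on a directed network, therefore, no criterion of the form ``$\pi$ exceeds a threshold'' holds in general.
\end{example}

\begin{example}[Odd multiplicity is needed in Corollary~\ref{cor:onset}]
Let $a=b=\min_{s>0}(1+s^5)/(s^4+s^5)$. This number lies in $(0,1)$ and is attained at some $s>1$. We have
\[
q(\tau\1)=\bigl[1-a\tau^2-(1-a)\tau^{5/2}\bigr]\bigl[1-a\tau^2+(1-a)\tau^{5/2}\bigr].
\]
For $\tau>1$ the first factor is negative, while the second is nonnegative and has a zero. So $\pi_2<\infty$, and $q(\tau\1)\le0$ for $\tau\ge1$. We show that nevertheless $\sup_\psi\pi_\psi=\infty$.

Fix $\Pi>1$ and use \eqref{eq:power} with $c_1=\dots=c_4=4\Pi$ and $c_5=2\Pi$. Suppose that along a sequence $\eps\to0$ there are mixed-sign equilibria with $\pi\in(1,\Pi]$. By \eqref{eq:scaled}, $u=GH_1u$ with $g_i=\pi/(1+tc_i|u_i|^\eps)$. On a subsequence $u\to\bar u\ne0$ and $g\to\bar g>0$.

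Rows $1$, $3$ and $5$ show that $\bar u_1,\bar u_2,\bar u_5$ have a common sign, and so do $\bar u_3,\bar u_4$. Rows $2$ and $4$ show that if one group vanishes, so does the other. Hence the two groups have strictly opposite signs, and row $2$ gives $a\bar g_1\bar g_2>1$.

Put $\tau=\pi/(1+4\Pi t)$ and $\tau'=\pi/(1+2\Pi t)$. Since $|u_i|^\eps\to1$, we have $g=(\tau,\tau,\tau,\tau,\tau')+t\,o(1)$. In particular $\tau>1$ eventually. By \eqref{eq:ring},
\[
0=q(g)=q(\tau\1)-(1-a)^2\tau^4(\tau'-\tau)+t\,o(1).
\]
The right side is eventually negative, because $(\tau'-\tau)/t$ is bounded below by a positive constant. This contradiction shows that $\pi_\psi\ge\Pi$ for small $\eps$.
\end{example}

\section{Final considerations}

For a group of agents on a strongly connected network, the results read as follows.
\begin{itemize}
\item For $1<\pi\le\pi_*$, almost every initial condition leads to agreement, whatever the admissible nonlinearities.
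\item For $\pi_*<\pi<\pi_2$, the outcome depends on the nonlinearities. Some give stable disagreement and others give no mixed-sign equilibrium. This range is empty on symmetrizable networks.
\item For $\pi>\pi_2$, mixed-sign equilibria are unavoidable on a symmetrizable network, and their least number is $2(k-1)$. On a general network they are unavoidable on each interval $(\pi_{2j},\pi_{2j+1})$, but they may be absent elsewhere.
\end{itemize}

Two questions remain open. On nonsymmetrizable networks we have not determined the least number of equilibria for $\pi\ge\pi_2$. Also, the nonlinearities that attain our bounds depend on the network and on $\pi$, so for a prescribed function such as $\tanh$ the number $2k+1$ is only a lower bound.

\end{document}
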